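\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\ddb}{\partial\bar\partial}

\begin{document}

\title{Steiner Trees and the Asymptotic Geometry of the Vortex Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the $L^2$ metric $g$ on the moduli space of $N$ abelian Higgs vortices in the plane. If the vortices are at mutual distance at least $d$, then $g$ differs from the Bessel function metric predicted by Manton and Speight by $O(d^{-1/2}e^{-\sqrt3\,d})$, uniformly in $N$. This proves their formula, with an error which is optimal for every $N\geq3$.

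We also describe the interactions beyond that formula. The $k$-body term in the K\"ahler potential decays exponentially in the length $S$ of the shortest network joining the $k$ vortices, and this rate is attained in generic directions. When the shortest network is unique and has every vortex as a leaf, the $k$-body term is an explicit multiple of $K_0(S)$, up to an exponentially smaller error.
\end{abstract}

\maketitle

\section{Introduction}

The static vortices of the critically coupled abelian Higgs model on the plane were classified by Taubes \cite{Ta}: up to gauge equivalence there is exactly one for each unordered collection of $N$ points. Their moduli space $\cM_N$ carries a natural K\"ahler metric $g$. Following a proposal of Manton \cite{Ma}, its geodesics are used to model the slow motion of vortices, an approximation justified by Stuart \cite{St}. No closed formula for $g$ is known when $N\ge2$. Our aim here is to describe this metric at infinity.

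Samols \cite{Sa}, extending work of Strachan \cite{Str}, expressed $g$ through the Taylor coefficients of the Higgs field at its zeros. Starting from this, Manton and Speight \cite{MS} found an explicit metric $g_{\MS}$ which should approximate $g$ when all the vortices are far apart. It is the flat metric corrected by one Bessel function $K_0(|Z_j-Z_k|)$ for each pair of vortices. They gave two derivations, one by matching asymptotic expansions and the other from Speight's model of a vortex as a point source \cite{Sp}.

This formula has become the standard description of well separated vortices, see \cite[Chapter 7]{MSu}. Both derivations are formal, however, and to our knowledge no estimate for $g-g_{\MS}$ has been proved. Two other earlier works are close to what we do. Chen and Manton \cite{CM} identified the K\"ahler potential of $g$ with a regularized action for Taubes' equation. Gustafson and Sigal \cite{GS} used superpositions of single vortices to derive effective equations of motion, in which the leading interaction is a static force that is absent at critical coupling.

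We prove the Manton--Speight formula, with constants independent of $N$, and then look beyond it. Since the pair terms have size roughly $e^{-d}$, one might expect an error of size $e^{-2d}$. It is in fact larger: three vortices interact through the Fermat point of their triangle, and this produces the exponent $\sqrt3\,d$. More generally, the interaction of $k$ vortices is governed by their Steiner minimal tree. If this tree $T$ is unique and has the vortices as its leaves, then its length is the modulus of a complex linear function $Z_T$ of the positions, and the $k$-body term in the metric is asymptotic to
\[
-\frac{\pi\kappa^2}{2}\Big(\frac{\pi\kappa}{\sqrt3}\Big)^{k-2}K_0(|Z_T|)\,|dZ_T|^2 .
\]
Here $\kappa$ is the amplitude of the tail of one vortex, and $k=2$ gives the term of Manton and Speight. Corrections of a similar shape, with periods in place of $Z_T$, occur in the hyperk\"ahler metrics of Gaiotto, Moore and Neitzke \cite{GMN}. Decay in the length of a shortest tree is familiar for truncated correlations in statistical mechanics \cite{DIS}, where the Fermat point also controls three-point asymptotics \cite{CG}.

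\S2 collects the facts we need about vortices and Steiner trees. The one-vortex profile and the approximate solutions built from it are the subject of \S3. In \S4 we bound the Green function of the linearized equation uniformly in the positions. The approximate solutions are corrected in \S5, where we also derive a convenient form of the K\"ahler potential. \S6 contains the proofs of the Manton--Speight formula (Theorem \ref{thm:MS}) and of the decay of the $k$-body terms (Theorem \ref{thm:tree}). Lastly, \S7 shows that these rates are optimal and computes the leading terms (Theorem \ref{thm:sharp}).

\section{Background}

We identify $\R^2$ with $\C$ and write $\Delta=4\partial_z\partial_{\bar z}$. The modified Bessel functions are $I_0$ and $K_0$, so that $G_0=\frac1{2\pi}K_0(|z|)$ is the fundamental solution of $-\Delta+1$, and $K_0(r)\sim\sqrt{\pi/2r}\,e^{-r}$ as $r\to\infty$. For a real function $\cU$ of $Z=(Z_1,\dots,Z_N)$, we regard $\ddb\,\cU=\sum \partial_{Z_j}\partial_{\bar Z_k}\cU\,dZ_j\,d\bar Z_k$ as a Hermitian form.

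\subsection{Vortices and the $L^2$ metric}
Our normalizations are those of \cite{MS,MSu}. A vortex is a finite energy solution $(A,\phi)$ of
\[
\bar\partial_A\phi=0,\qquad *dA=\tfrac12(1-|\phi|^2).
\]
If $\phi$ has zeros $Z_1,\dots,Z_N$, then $w_Z=-\log|\phi|^2$ satisfies
\begin{equation}\label{eq:taubes}
-\Delta w_Z+1-e^{-w_Z}=4\pi\sum_j\delta_{Z_j},\qquad w_Z\to0\ \text{ at infinity}.
\end{equation}
By \cite{Ta,JT}, this equation has a unique solution for every $Z\in\C^N$. The solution is positive, it is $O(e^{-(1-\epsilon)|z|})$ at infinity for each $\epsilon>0$, and $w_Z+\sum\log|z-Z_j|^2$ is smooth.

The metric $g$ assigns to a variation orthogonal to the gauge orbit the value $\int|\dot A|^2+|\dot\phi|^2$. We use it only through the formula of Samols \cite{Sa}, see also \cite[Chapter 7]{MSu}: where the $Z_j$ are distinct,
\begin{equation}\label{eq:samols}
g=g_0+2\pi\sum_{j,k}\frac{\partial b_k}{\partial Z_j}\,dZ_j\,d\bar Z_k,\qquad g_0=\pi\sum_j|dZ_j|^2,
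\end{equation}
with $b_k=-2\,\partial_{\bar z}\big(w_Z+\log|z-Z_k|^2\big)\big|_{z=Z_k}$.

\subsection{The formula of Manton and Speight}
Let $w$ be the solution of \eqref{eq:taubes} for one vortex at the origin. It is radial, and $w\sim\kappa K_0(|z|)$ for a constant $\kappa>0$, see Lemma \ref{lem:profile}. In the notation of \cite{MS}, $\kappa=|q|/\pi$. The prediction of that paper is that, as
\[
d=\min_{j\ne k}|Z_j-Z_k|
\]
tends to infinity, $g$ is given to leading exponential order by
\begin{equation}\label{eq:gMS}
g_{\MS}=g_0-\frac{\pi\kappa^2}{2}\sum_{j<k}K_0(|Z_j-Z_k|)\,|dZ_j-dZ_k|^2 .
\end{equation}
Equivalently, $g_{\MS}=g_0-2\pi\kappa^2\sum_{j<k}\ddb K_0(|Z_j-Z_k|)$.

\subsection{Steiner trees}\label{sec:steiner}
For $Z\in\C^k$, let $S(Z)$ be the least length of a connected finite union of segments containing $Z_1,\dots,Z_k$. Minimizers exist. Each is a tree whose edges meet at angles of at least $2\pi/3$, so its vertices have valence at most three \cite{GP}. We call these \emph{minimal trees}. A minimal tree is \emph{full} if every $Z_j$ is a leaf, in which case it has $k-2$ further vertices, all trivalent.

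Let $T$ be any tree with leaves $Z_1,\dots,Z_k$ whose edges have positive length and meet in threes at angles $2\pi/3$. Let $u_j$ be the unit complex number pointing outward along the edge at $Z_j$. Write the length of each oriented edge as $\bar u\cdot(\text{head}-\text{tail})$, with $u$ its direction, and sum. The interior vertices cancel, so the length of $T$ is $\sum\bar u_jZ_j$; this is Maxwell's formula, see \cite{GP}. The ratios $\omega_j=u_1/u_j$ are sixth roots of unity, hence do not change when $T$ is deformed through such trees. Thus
\begin{equation}\label{eq:maxwell}
\operatorname{length}(T)=|Z_T|,\qquad Z_T:=\sum_j\omega_jZ_j .
\end{equation}

\begin{lem}\label{lem:lengths}
Three points at mutual distance at least $d$ have $S\ge\sqrt3\,d$, with equality only for an equilateral triangle of side $d$. Four such points have $S\geq2d$.
\end{lem}
\begin{proof}
If a minimal tree for three points is not full, then $S\ge2d$. Otherwise let $\ell_1\le\ell_2\le\ell_3$ be its edge lengths. Then
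\[
S^2\ge(\ell_1+2\ell_2)^2\ge3(\ell_1^2+\ell_1\ell_2+\ell_2^2)\ge3d^2,
\]
and equality forces $\ell_1=\ell_2=\ell_3=d/\sqrt3$. For four points, a walk around the tree is a closed curve of length $2S$ through all of them, so $2S\geq4d$.
\end{proof}

\section{The one-vortex profile and approximate solutions}

\subsection{The profile}
Define
\[
\beta=1-e^{-w},\qquad n=w-\beta,\qquad \sigma=4\pi\delta_0+n .
\]
The function $\beta$ is smooth with $0<\beta\le1$, and $0\le n\le w^2/2$. Equation \eqref{eq:taubes} says that $w=G_0*\sigma$.

Let $\mu$ be a finite radial measure which has a density $\mu(r)=O(r^ae^{-\theta r})$ near infinity, with $\theta>1$. Separation of variables gives, for large $r$,
\begin{equation}\label{eq:radial}
\begin{aligned}
G_0*\mu(r)-\frac{K_0(r)}{2\pi}\int I_0\,d\mu
&=\int_r^\infty\big(I_0(r)K_0(s)-K_0(r)I_0(s)\big)\mu(s)\,s\,ds\\
&=O(r^ae^{-\theta r}).
\end{aligned}
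\end{equation}

\begin{lem}\label{lem:profile}
Set $\kappa=\frac1{2\pi}\int I_0\,d\sigma>0$. Then both $w$ and $\beta$ equal $\kappa K_0(|z|)+O(e^{-2|z|})$ at infinity. Moreover $|\partial^\alpha\beta|\le C_\alpha\beta$ on $\C$, and $|\partial^\alpha n|\le C_\alpha e^{-2|z|}$ for $|z|\ge1$.
\end{lem}
\begin{proof}
We know that $n=O(e^{-3|z|/2})$, so \eqref{eq:radial} gives $w\sim\kappa K_0$. Then $n=O(e^{-2|z|})$, and a second use of \eqref{eq:radial} gives the first assertion. Interior elliptic estimates now show that $|\partial^\alpha w|\le C_\alpha w$ for $|z|\geq1$, and the remaining bounds follow.
\end{proof}

The following function will appear in the K\"ahler potential:
\[
J=\beta*w+4\pi w .
\]

\begin{prop}\label{prop:pair}
As $r=|z|\to\infty$,
\[
\beta*\beta-J=-2\pi\kappa^2K_0(r)+O(r^2e^{-2r}),
\]
and every derivative of the remainder obeys the same bound.
\end{prop}
\begin{proof}
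Since $\beta=w-n$,
\[
\beta*\beta-J=-n*\beta-4\pi w=n*n-G_0*\sigma*\sigma .
\]
The function $n*n$ and its derivatives are $O(r^2e^{-2r})$; to see this, use a partition of unity to put the derivatives on a factor which is evaluated away from the origin. The same is therefore true of $\sigma*\sigma=16\pi^2\delta_0+8\pi n+n*n$. For a radial measure, $\int I_0\,d\mu=\int e^{\operatorname{Re}z}d\mu$, so $\int I_0\,d(\sigma*\sigma)=(2\pi\kappa)^2$. Now apply \eqref{eq:radial}. The difference $\rho=G_0*\sigma*\sigma-2\pi\kappa^2K_0$ solves $(-\Delta+1)\rho=\sigma*\sigma$ away from the origin, so its derivatives are controlled by elliptic estimates.
\end{proof}

\subsection{Approximate solutions}
Write $w_j=w(\cdot-Z_j)$ and $\beta_j=\beta(\cdot-Z_j)$. We use the classical superposition $\sum w_j$, which corresponds to multiplying the Higgs fields. The function $\sum w_j+v$ solves \eqref{eq:taubes} precisely when $v$ is a decaying solution of
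\begin{equation}\label{eq:v}
-\Delta v+P(1-e^{-v})=f,
\end{equation}
where
\[
P=\prod_j(1-t_j\beta_j),\qquad f=P-1+\sum_jt_j\beta_j,
\]
and all $t_j=1$. We shall study \eqref{eq:v} for every $t\in[0,1]^N$. The corners of this cube correspond to the subconfigurations of $Z$, and the coefficients are smooth in $(t,Z)$ even where points collide. The Bonferroni inequalities bound the error term:
\begin{equation}\label{eq:f}
0\le f\le\sum_{j<k}\beta_j\beta_k .
\end{equation}

\section{The linearization}

The linearization of \eqref{eq:v} at $v$ is $L=-\Delta+Q$, with $Q=Pe^{-v}$. Whenever $0\le Q\le1$ and $Q\to1$ at infinity, the operator $L:H^2\to L^2$ is invertible, and its Green function satisfies $G(z,y)\ge G_0(z-y)$. For a fixed potential, the reverse inequality up to a constant belongs to the theory of small perturbations \cite{Pi}. We need a constant which does not depend on the positions.

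\begin{prop}\label{prop:green}
Suppose that $Q$ is continuous, $0\le Q\le 1$, and $1-Q\le A\sum_{j=1}^Ne^{-\epsilon|z-Z_j|}$. Then $G(z,y)\le C\,G_0(z-y)$, with $C$ depending only on $A$, $\epsilon$ and $N$.
\end{prop}
\begin{proof}
Take $y=0$ and put
\[
W(r)=\min\Big\{1,\ A\sum_je^{-\epsilon|r-|Z_j||}\Big\}.
\]
Then $Q\ge1-W(|z|)$ and $\int_0^\infty W\le M:=2AN/\epsilon$. By the maximum principle $G(\cdot,0)\le\psi$, where $\psi$ is the Green function of $-\Delta+1-W$ with pole at $0$. This function is radial, positive and exponentially decaying, and
\[
0\le-2\pi r\psi'(r)=\int_{|z|>r}(1-W)\psi\le\int_\C(1-W)\psi=1 .
\]
Let $r_0=M+2$. Since $\psi$ is decreasing and $\int_{|z|<r_0}(1-W)\ge2\pi$, we have $\psi(r_0)\le1$. Hence $\psi(r)\le1+\log(r_0/r)$ for $r\le r_0$.

For $r\geq r_0$ we use the Wronskian identity
\[
r(K_0\psi'-K_0'\psi)(r)=\int_r^\infty WK_0\psi\,s\,ds .
\]
As $\psi$ is decreasing, it gives
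\[
\Big(\log\frac{\psi}{K_0}\Big)'(r)\le\int_r^\infty W(s)\frac{sK_0(s)}{rK_0(r)}\,ds\le C\int_r^\infty W(s)e^{-(s-r)/2}\,ds .
\]
The integral of the right side over $r\ge r_0$ is at most $2CM$.
\end{proof}

\section{Exact solutions and the K\"ahler potential}

\subsection{The correction term}
We estimate $v$ first for fixed $N$ and arbitrary positions, and then for separated positions and arbitrary $N$.

\begin{prop}\label{prop:exist}
For $t\in[0,1]^N$ and $Z\in\C^N$, equation \eqref{eq:v} has a unique solution $v\in H^2(\C)$, and it depends smoothly on $(t,Z)$. With constants depending only on $N$,
\[
G_0(z-y)\le G(z,y)\le CG_0(z-y),\qquad 0\le v\le C\sum_{j<k}G_0*(\beta_j\beta_k),
\]
where $G$ is the Green function of the linearization at $v$.
\end{prop}
\begin{proof}
By \eqref{eq:f}, zero is a subsolution. For $0<\epsilon\le\frac12$, let $\psi=(-\Delta+\epsilon^2)^{-1}\beta$. Then $0<\psi\le C/\epsilon$ by the Cauchy--Schwarz inequality, and $\psi\le C_\epsilon e^{-\epsilon|z|}$. The sum $V=\sum\psi(\cdot-Z_j)$ satisfies
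\[
-\Delta V+P(1-e^{-V})-f\ \ge\ 1-e^{-V}-\epsilon^2V\ \ge\ V\Big(\frac1{1+V}-\epsilon^2\Big),
\]
which is nonnegative once $\epsilon=\epsilon(N)$ is small. There is therefore a solution with $0\le v\le V$, and it lies in $H^2$. It is unique because the nonlinearity is nondecreasing, and smooth in $(t,Z)$ by the implicit function theorem. Since $1-Q\le\sum\beta_j+V$, Proposition \ref{prop:green} applies. Finally $ve^{-v}\le1-e^{-v}$, so $Lv\le f$, and the bound on $v$ follows from \eqref{eq:f}.
\end{proof}

Suppose now that $d\ge1$. A disk of radius $md$, $m\geq1$, contains at most $Cm^2$ of the $Z_j$. Consequently, if we set
\[
\gamma_j=\sum_{k\ne j}\beta_k,\qquad \chi_j=\min\{1,e^{d-|z-Z_j|}\},
\]
then, with constants independent of $N$,
\begin{equation}\label{eq:packing}
\beta_j\le C\chi_j,\qquad \sum_j\chi_j\le C,\qquad\int\chi_j\le Cd^2,\qquad\beta_j\gamma_j\le Ce^{-d}\chi_j .
\end{equation}
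The last bound combines $\beta_j\gamma_j\le C\sum_{k\ne j}e^{-|Z_j-Z_k|}\le Ce^{-d}$ with $\beta_j\gamma_j\le Ce^{-|z-Z_j|}$.

\begin{prop}\label{prop:uniform}
There are constants $d_0$ and $C$, independent of $N$, such that if all $t_j=1$ and $d\ge d_0$, then $0\le v\le Ce^{-d}$ and $\|L^{-1}\|_{L^2\to L^2}\le C$.
\end{prop}
\begin{proof}
Let $\psi=(-\Delta+1-\beta)^{-1}\beta$. Proposition \ref{prop:green} gives $0\le\psi\le Ce^{-|z|/2}$. Put $\psi_j=\psi(\cdot-Z_j)$ and $\Psi=1+\sum\psi_j$, so that $1\le\Psi\le C$. Using $P\ge1-\sum\beta_j$,
\[
(-\Delta+P)\Psi\ge1-\sum_j\gamma_j\psi_j\ge1-Ce^{-d/4}\ge\tfrac12 .
\]
By \eqref{eq:f} and \eqref{eq:packing}, $f\le Ce^{-d}$. Hence $V=Ae^{-d}\Psi$ is a supersolution of \eqref{eq:v} if first $A$ and then $d_0$ are chosen large. The difference $v-V$ is negative near infinity and subharmonic where it is positive, so $v\le V$. After increasing $d_0$ we have $L\Psi\ge\frac14$. Thus $\langle Lu,u\rangle\ge\int (L\Psi/\Psi)u^2\ge c\|u\|^2$ for all $u\in H^2$.
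\end{proof}

\subsection{The K\"ahler potential}
Equation \eqref{eq:v} is the Euler--Lagrange equation of $\int\frac12|\nabla v|^2+\cL$, where
\begin{equation}\label{eq:L}
\cL=Pe^{-v}-\Big(1-\sum_jt_j\beta_j\Big)(1-v)=f+P(e^{-v}-1+v)-fv .
\end{equation}
Let $\cA(t,Z)$ be the value of this functional at the solution, and write $\cA(Z)$ when all $t_j=1$. The next result is a version of the formula of Chen and Manton \cite{CM} in which no regularization is needed.

\begin{prop}\label{prop:potential}
Where the $Z_j$ are distinct, $g=g_0+\ddb\,\cU$, with
\[
\cU(Z)=\cA(Z)-\sum_{j<k}J(Z_j-Z_k).
\]
\end{prop}
\begin{proof}
By \eqref{eq:samols}, it suffices to show that $\partial\cU/\partial\bar Z_k=2\pi b_k$. Put $U=w_Z-w_k=v+\sum_{j\ne k}w_j$ and $\zeta=\partial w_k/\partial\bar Z_k$. Then $U$ is smooth near $Z_k$, and $b_k=-2\partial_{\bar z}U(Z_k)$ because $w$ is radial. Since $v$ is a critical point, only the explicit dependence of $\cL$ on $Z_k$ contributes to
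\[
\frac{\partial\cA}{\partial\bar Z_k}=\int e^{-w_k}\zeta\,(1-v-e^{-U}).
\]
As distributions,
\[
\Delta U=e^{-w_k}(1-e^{-U})-4\pi\sum_{j\ne k}\delta_{Z_j},\qquad
\Delta\zeta=e^{-w_k}\zeta+4\pi\partial_{\bar z}\delta_{Z_k}.
\]
The functions $U$ and $\zeta$ decay exponentially and have disjoint singular supports, so $\int\zeta\Delta U=\int U\Delta\zeta$. This reads
\[
\int e^{-w_k}\zeta(1-e^{-U})=\int e^{-w_k}\zeta\,U+4\pi\sum_{j\ne k}\zeta(Z_j)+2\pi b_k .
\]
Therefore
\[
\frac{\partial\cA}{\partial\bar Z_k}=2\pi b_k+\sum_{j\neq k}\frac{\partial}{\partial\bar Z_k}\Big(\int\beta_kw_j+4\pi w_k(Z_j)\Big),
\]
and the expression in parentheses is $J(Z_j-Z_k)$.
\end{proof}

\section{Asymptotic geometry of $\cM_N$}

We can now state the two main estimates. The first is the formula of Manton and Speight.

\begin{thm}\label{thm:MS}
There are constants $d_0$ and $C$ such that, for every $N$ and every configuration with $d\ge d_0$,
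\[
|g-g_{\MS}|\le C\,d^{-1/2}e^{-\sqrt3\,d}\,g_0 .
\]
More precisely,
\begin{equation}\label{eq:refined}
\Big|\,g-g_{\MS}+\sum_{j<k<l}\ddb\int\beta_j\beta_k\beta_l\,\Big|\le C\,d^2e^{-2d}\,g_0 .
\end{equation}
\end{thm}

For the second, write $Z_I=(Z_j)_{j\in I}$, set $\cU(Z_I)=0$ if $|I|\le1$, and define the \emph{$k$-body potential}
\[
\cU_k(Z_1,\dots,Z_k)=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\,\cU(Z_I).
\]
By M\"obius inversion, the metric on $\cM_N$ is exactly
\begin{equation}\label{eq:expansion}
g=g_0+\sum_{|I|\ge2}\ddb\,\cU_{|I|}(Z_I).
\end{equation}

\begin{thm}\label{thm:tree}
For $k\ge3$, the function $\cU_k$ extends smoothly to $\C^k$. For each multi-index $\alpha$ there are constants $C$ and $a$, depending on $k$ and $\alpha$, such that on all of $\C^k$
\[
|\partial^\alpha\cU_k(Z)|\le C(1+S(Z))^ae^{-S(Z)} .
\]
For $k=2$ the same bound holds where $|Z_1-Z_2|\geq1$.
\end{thm}

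No separation of the vortices is assumed here when $k\geq 3$. In particular, if the vortices fall into two arbitrary groups at distance $D\geq1$, then $g$ differs from the product of the metrics of the two groups by $O(D^ae^{-D})g_0$.

\subsection{Derivatives of the action}
We use the standard expansion of the derivatives of a critical value as a sum over trees. Let $D_1,\dots,D_m$ be derivatives, each with respect to some $t_j$, $\operatorname{Re}Z_j$ or $\operatorname{Im}Z_j$, and for $A\subset\{1,\dots,m\}$ put $D_A=\prod_{i\in A}D_i$.

\begin{lem}\label{lem:feynman}
For $m\geq1$,
\begin{equation}\label{eq:feynman}
D_1\cdots D_m\cA=\sum\int\prod_{\text{vertices }p}\big(D_{A_p}\partial_v^{e_p}\cL\big)(y_p)\prod_{\text{edges }pq}\big(-G(y_p,y_q)\big)\,dy .
\end{equation}
The sum runs over the finite set of trees whose vertices carry disjoint sets $A_p$ with union $\{1,\dots,m\}$, such that the valence $e_p$ is at least $3$ whenever $A_p=\emptyset$. On the right, $D_{A_p}$ acts with $v$ held fixed.
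\end{lem}
\begin{proof}
The case $m=1$ holds because $v$ is critical. Differentiating $-\Delta v+\partial_v\cL=0$ and $G=(-\Delta+\partial_v^2\cL)^{-1}$ gives
\[
Dv=-G(D\partial_v\cL),\qquad D(-G)=(-G)\big(D\partial_v^2\cL+\partial_v^3\cL\cdot Dv\big)(-G).
\]
So a further derivative adds its label to an existing vertex, or to a new vertex subdividing an edge, or to a new endpoint joined to one of these. Each tree with $m+1$ labels arises exactly once in this way.
\end{proof}

Let $I_p$ be the set of vortex indices $j$ which occur in $D_{A_p}$. The term $(1-\sum t_j\beta_j)(1-v)$ in \eqref{eq:L} is annihilated if $|I_p|\ge2$ or $e_p\ge2$. In those cases Lemma \ref{lem:profile} gives
\begin{equation}\label{eq:vertex1}
|D_{A_p}\partial_v^{e_p}\cL|=e^{-v}|D_{A_p}P|\le C\prod_{j\in I_p}\beta_j .
\end{equation}
If $I_p=\{j\}$ and $e_p=1$, there is a cancellation:
\begin{equation}\label{eq:vertex2}
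D_{A_p}\partial_v\cL=D_{A_p}(t_j\beta_j)\Big(e^{-v}\prod_{l\ne j}(1-t_l\beta_l)-1\Big).
\end{equation}
By Proposition \ref{prop:exist}, this is bounded in modulus by
\begin{equation}\label{eq:vertex3}
C\beta_j\Big(\sum_{l\ne j}\beta_l+\sum_{l<l'}G_0*(\beta_l\beta_{l'})\Big).
\end{equation}

To record these bounds, call $\Gamma$ a \emph{diagram} on $\{1,\dots,k\}$ if it is a finite tree with labelled leaves such that
\begin{itemize}
\item each of the labels $1,\dots,k$ occurs at least once;
\item every interior vertex has valence at least three;
\item two leaves adjacent to the same vertex have different labels.
\end{itemize}
Place the leaves labelled $j$ at $Z_j$ and the interior vertices at arbitrary points $y$. Let $\Lambda_\Gamma(y,Z)$ be the sum of the lengths of the edges, and put $S_\Gamma(Z)=\min_y\Lambda_\Gamma\ge S(Z)$. Let $\cI_\Gamma(Z)$ be the integral over $y$ of the product of one factor $\beta$ for each edge ending at a leaf and one factor $G_0$ for each other edge.

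Suppose that $N=k\ge3$ and that all indices occur among $D_1,\dots,D_m$. Substituting \eqref{eq:vertex1}, \eqref{eq:vertex3} and $G\le CG_0$, and drawing each $\beta_j$ as a leaf, we see that \emph{each term of \eqref{eq:feynman} is bounded, uniformly in $(t,Z)$, by a finite sum of multiples of integrals $\cI_\Gamma$}.

\begin{lem}\label{lem:diagram}
The part of $\cI_\Gamma$ coming from any region where $\Lambda_\Gamma\ge\Lambda\geq0$ is at most $C(1+\Lambda)^{2\nu}e^{-\Lambda}$, where $\nu$ is the number of interior vertices.
\end{lem}
\begin{proof}
Let $\epsilon=1/(1+\Lambda)$, and let $\ell_0$ be the length of one chosen leaf edge. In this region the integrand is at most
\[
Ce^{-(1-\epsilon)\Lambda}\,e^{-\epsilon\ell_0}\prod_{\text{interior edges}}e^{(1-\epsilon)\ell}K_0(\ell).
\]
Use the vectors of these $\nu$ edges as coordinates. Each of the $\nu$ integrals is $O(\epsilon^{-2})$.
\end{proof}

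\subsection{Proof of Theorem \ref{thm:tree}}
For $k\ge3$, the pair terms $J$ cancel from the definition of $\cU_k$. Therefore
\begin{equation}\label{eq:cube}
\cU_k(Z)=\int_{[0,1]^k}\partial_{t_1}\cdots\partial_{t_k}\cA(t,Z)\,dt ,
\end{equation}
which is smooth on $\C^k$. Each of its derivatives is bounded by finitely many $\cI_\Gamma$, and Lemma \ref{lem:diagram} applies with $\Lambda=S(Z)$.

For $k=2$ there are two additional terms. One comes from the tree with a single vertex, and is bounded by $C\beta*\beta$. The other is $J$. The proof of Lemma \ref{lem:diagram} applies to $\beta*\beta$ and its derivatives, and then Proposition \ref{prop:pair} bounds $J$. \qed

\subsection{Proof of Theorem \ref{thm:MS}}
Here all $t_j=1$, and all constants are independent of $N$. Since $f=\sum_{|I|\ge2}(-1)^{|I|}\prod_{j\in I}\beta_j$, Proposition \ref{prop:potential} and \eqref{eq:L} give
\begin{equation}\label{eq:split}
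\cU=\sum_{j<k}(\beta*\beta-J)(Z_j-Z_k)+\sum_{|I|\ge3}(-1)^{|I|}\int\prod_{j\in I}\beta_j+\cR,
\end{equation}
where
\[
\cR=\int\tfrac12|\nabla v|^2+P(e^{-v}-1+v)-fv .
\]
Fix $\lambda\in\C^N$ and let primes denote derivatives along the real line $Z+s\lambda$ at $s=0$. It is enough to bound such second derivatives, because $\ddb$ evaluated on $\lambda$ is a quarter of the sum of the second derivatives along $\lambda$ and $i\lambda$.

\medskip
\noindent\textsc{Claim 1:} $|\cR''|\le Cd^2e^{-2d}|\lambda|^2$.

Since $v$ is critical,
\[
\cR''=\int\big(P''(e^{-v}-1+v)-f''v\big)-\langle u,L^{-1}u\rangle,\qquad u=P'(1-e^{-v})-f' .
\]
We have $f'=\sum_j\beta_j'\big(1-\prod_{k\ne j}(1-\beta_k)\big)$. Lemma \ref{lem:profile} and the bound $\sum\beta_j\le C$ then show that
\[
|P^{(i)}|\le C\sum_j|\lambda_j|^i\beta_j,\qquad|f^{(i)}|\le C\sum_j|\lambda_j|^i\beta_j\gamma_j,\qquad i=1,2 .
\]
By \eqref{eq:packing} and Proposition \ref{prop:uniform}, the integrand above and $u^2$ are both bounded in modulus by $Ce^{-2d}\sum|\lambda_j|^2\chi_j$. The claim follows, since $L^{-1}$ is uniformly bounded.

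\medskip
\noindent\textsc{Claim 2:} \emph{The terms of \eqref{eq:split} with $|I|\ge4$ contribute at most $Cd^2e^{-2d}|\lambda|^2$.}

For every $I$,
\begin{equation}\label{eq:product}
\Big|\Big(\prod_{l\in I}\beta_l\Big)''\Big|\le C|I|\sum_{j\in I}|\lambda_j|^2\prod_{l\in I}\beta_l .
\end{equation}
Fix $j$ and write each $I\ni j$ as $I_1\sqcup I_2$, with $j\in I_1$ and $|I_1|=4$. Then $|I|\le4\cdot2^{|I_2|}$, and
\[
\sum_{I_2}2^{|I_2|}\prod_{l\in I_2}\beta_l\le e^{2\sum\beta_l}\le C .
\]
By Lemma \ref{lem:diagram}, the coefficient of $|\lambda_j|^2$ is therefore at most $C\sum_{I_1}(1+S(Z_{I_1}))^2e^{-S(Z_{I_1})}$. Every quadruple has $S\ge2d$, and at most $Cm^6$ quadruples containing $j$ have $S\le md$. Summing over $m$ proves the claim.

\medskip
By Proposition \ref{prop:pair} and the same counting, the first sum in \eqref{eq:split} contributes $g_{\MS}-g_0$ to the metric, with an error $O(d^2e^{-2d})g_0$. This proves \eqref{eq:refined}.

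In view of \eqref{eq:product}, it remains to show that for each $j$
\[
\sum_{\substack{k<l\\ k,l\neq j}}\int\beta_j\beta_k\beta_l\le Cd^{-1/2}e^{-\sqrt3\,d}.
\]
Fix a small $\eta>0$. The triples with $S\ge(\sqrt3+\eta)d$ contribute $O(d^2e^{-(\sqrt3+\eta)d})$, by counting as before. There are boundedly many other triples, and by Lemma \ref{lem:lengths} and compactness they are nearly equilateral. For these the sum of the distances to the three points has a nondegenerate minimum at the Fermat point. Lemmas \ref{lem:profile} and \ref{lem:diagram} and Laplace's method give $\int\beta_j\beta_k\beta_l\le Cd^{-3/2}\cdot d\cdot e^{-S}$, and $S\geq\sqrt3\,d$. \qed

\section{The optimal rates and the leading terms}

We finally show that the exponents above cannot be improved, and compute the coefficient for full trees. Throughout this section $k\ge3$, and $X\in\C^k$ has distinct entries.

\begin{thm}\label{thm:sharp}
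\textup{(i)} Suppose that no $X_j$ has valence three in any minimal tree for $X$. Then there are $c,a>0$ such that, for large $R$,
\[
\cU_k(RX)\le-cR^{-a}e^{-RS(X)} .
\]

\textup{(ii)} Suppose that $X$ has only one minimal tree $T$, and that $T$ is full. Then there is $\eta>0$ such that, as $Z\to\infty$ in a conic neighborhood of $X$,
\[
\cU_k(Z)=-2\pi\kappa^2\Big(\frac{\pi\kappa}{\sqrt3}\Big)^{k-2}K_0(|Z_T|)+O(e^{-(1+\eta)|Z_T|})
\]
and
\[
\ddb\,\cU_k=-\frac{\pi\kappa^2}2\Big(\frac{\pi\kappa}{\sqrt3}\Big)^{k-2}K_0(|Z_T|)\,|dZ_T|^2+O(e^{-(1+\eta)|Z_T|}) .
\]
\end{thm}

\begin{rem}
The hypothesis of (i) holds for generic $X$. Indeed, cutting a minimal tree at the points $X_j$ decomposes it into full trees. If two of these, $T$ and $T'$, meet at the angle $2\pi/3$, then $\arg(X_T/X_{T'})\in\frac\pi3\mathbb Z$. This confines $X$ to finitely many real hypersurfaces. We do not compute the coefficient when the minimal tree is not full.
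\end{rem}

\subsection{The shortest diagrams}

\begin{lem}\label{lem:shortest}
Let $\Gamma$ be a diagram with $S_\Gamma(X)=S(X)$. Under the hypothesis of \textup{(i)}, all interior vertices of $\Gamma$ are trivalent. Under the hypothesis of \textup{(ii)}, $\Gamma$ is the labelled tree $T$.
\end{lem}
\begin{proof}
Take a placement of $\Gamma$ with length $S(X)$. Its image is a minimal tree $T$, and no two edges overlap in a segment. After the edges of length zero are contracted, the map to $T$ is a locally injective surjection of trees, hence a homeomorphism. So the vertices of $\Gamma$ placed at a point $x\in T$, if there are any, form a subtree $\Gamma_x$. The number of edges leaving $\Gamma_x$ is the valence $\delta$ of $T$ at $x$.

Let $p$ be an interior vertex of $\Gamma$ which lies in $\Gamma_x$. A branch of $\Gamma$ at $p$ which stays inside $\Gamma_x$ has all its leaves at $x$, so $x=X_j$ for some $j$ and all those leaves are labelled $j$. Since two such leaves cannot share a neighbor, the branch is a single leaf, and there is at most one such branch. Thus the valence of $p$ is at most $\delta+1$ if $x$ is one of the $X_j$, and at most $\delta$ otherwise. This proves the first assertion.

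If $T$ is full, it follows that $\Gamma_{X_j}$ is a single leaf. Any other $\Gamma_x$ has at most three edges leaving it and consists of vertices of valence at least three. It is therefore a single trivalent vertex, and $\Gamma=T$.
\end{proof}

\subsection{An identity for Bessel functions}
Let $T$ be a tree as in \S\ref{sec:steiner}, with $k$ leaves and with edges of positive length meeting in threes at angles $2\pi/3$. It need not be minimal or embedded. With the leaves fixed, the total length is a convex function of the interior vertices, and $T$ is a critical point. The Hessian there is positive definite. Indeed, a null vector cannot turn any edge, so it fixes a vertex adjacent to two leaves, and then by induction all vertices. Hence this critical point is the unique minimum, and it persists when the leaves $Z$ are perturbed.

Let $\chi$ be a smooth cutoff on $\C^{k-2}$, with small support and equal to $1$ near the minimum, and define
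\[
I_T(R,Z)=R^{2(k-2)}\int\chi(y)\prod_{\text{edges}}K_0(R\ell)\,dy .
\]
Call a quantity \emph{negligible} if it is $O(e^{-R(|Z_T|+\eta)})$ for some $\eta>0$, uniformly for $Z$ near the given leaves. Changing $\chi$ changes $I_T$ by a negligible amount.

\begin{prop}\label{prop:bessel}
Up to a negligible error, $I_T=(2\pi^2/\sqrt3)^{k-2}K_0(R|Z_T|)$.
\end{prop}
\begin{proof}
First let $k=3$, and write $S=|Z_T|=\ell_1+\ell_2+\ell_3$. The Hessian of the length at the Fermat point has determinant
\[
\sum_{j<l}\frac{\sin^2(2\pi/3)}{\ell_j\ell_l}=\frac{3S}{4\ell_1\ell_2\ell_3}.
\]
Laplace's method therefore gives $I_T\sim(2\pi^2/\sqrt3)K_0(RS)$. It also gives an expansion, which may be differentiated in $Z$,
\[
E:=I_T-\frac{2\pi^2}{\sqrt3}K_0(RS)\sim e^{-RS}\sum_{m\ge1}a_m(Z)R^{-m-1/2}.
\]

\medskip
\noindent\textsc{Claim 1:} \emph{All the $a_m$ vanish.}

Replacing $(R,Z_j)$ by $(R/c,cZ_j+b)$ only changes the cutoff. So $a_m$ is homogeneous of degree $-m-\frac12$ under dilations about any point. Since $Z_j\notin\operatorname{supp}\chi$ and $|\omega_j|=1$, we have $(\Delta_{Z_j}-R^2)E=0$ for each $j$. If $a_m$ is the first coefficient which is not identically zero, this implies
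\[
2\nabla_{Z_j}S\cdot\nabla_{Z_j}a_m+(\Delta_{Z_j}S)\,a_m=0 .
\]
Here $\nabla_{Z_j}S=u_j$ and $\Delta_{Z_j}S=1/S$, so $u_j\cdot\nabla_{Z_j}(S^{1/2}a_m)=0$. Multiply by $\ell_j$ and sum over $j$. The resulting derivative generates dilation about the Fermat point, so $mS^{1/2}a_m=0$, a contradiction.

\medskip
\noindent\textsc{Claim 2:} \emph{$E$ is negligible.}

Insert $K_0(r)=\frac12\int_\R e^{-r\cosh\theta}d\theta$. Then $R^{-2}I_T$ is a Laplace integral in five variables. Its phase $\sum|y-Z_j|\cosh\theta_j$ is real analytic, with a unique and nondegenerate minimum of value $S$. By the analytic Morse lemma with parameters, for small $\eta>0$,
\[
I_T=R^2e^{-RS}\int_0^\eta e^{-Rs}s^{3/2}B(s,Z)\,ds+O(R^2e^{-R(S+\eta)}),
\]
with $B$ real analytic in $s$ on a neighborhood of $[0,\eta]$. Two integrations by parts bring
\[
K_0(RS)=e^{-RS}\int_0^\infty e^{-Rs}\big(s(2S+s)\big)^{-1/2}ds
\]
into the same form. Thus $E$ has this form too. By Claim 1 and Watson's lemma, its amplitude $B$ vanishes to infinite order at $s=0$, and hence identically. This proves the claim.

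\medskip
For $k>3$ we follow Melzak's construction \cite{Me}. Choose an interior vertex $y_1$ adjacent to two leaves, say $Z_1$ and $Z_2$, and let $y_2$ be its third neighbor. Take $\chi$ to be a product, with $y_2$ confined to a very small disk, and integrate over $y_1$. The case $k=3$ gives $(2\pi^2/\sqrt3)K_0(R|y_2-Z'|)$, with exponentially small relative error. Here $Z'=-\omega Z_1-\bar\omega Z_2$ for a primitive cube root of unity $\omega$.

By Maxwell's formula, at the minimum $y_2-Z'$ is a positive multiple of $y_2-y_1$. Replacing $y_1,Z_1,Z_2$ by the single leaf $Z'$ therefore yields a tree of the same kind, with $k-1$ leaves and the same length. The result follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
(i) Expand the integrand of \eqref{eq:cube} by Lemma \ref{lem:feynman}. A term having a vertex with $|I_p|+e_p\ge4$ is bounded by diagrams which are not trivalent. By Lemmas \ref{lem:diagram} and \ref{lem:shortest}, it is $O(e^{-R(S(X)+\eta)})$ for some $\eta>0$.

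In every other term each vertex factor is nonpositive. It is either \eqref{eq:vertex2}, or else $|I_p|+e_p=3$ and it equals
\[
-e^{-v}\prod_{j\in I_p}\beta_j\prod_{l\notin I_p}(1-t_l\beta_l).
\]
A tree has one more vertex than it has edges, so all these terms are nonpositive.

Now take a minimal tree for $RX$, and attach a leaf edge of length zero at each $RX_j$ of valence two. This gives a trivalent diagram with $k$ leaves, and hence one of the terms just described. Restrict each $y_p$ to a unit disk centered at distance $2$ from its position in the tree. On these disks $e^{-v}$ and all the factors $1-t_l\beta_l$ are bounded below by a positive constant. Since $G\ge G_0$, the modulus of this term is at least $cR^{-a}e^{-RS(X)}$, uniformly in $t$.

\medskip
(ii) By Lemma \ref{lem:shortest}, each of the finitely many diagrams $\Gamma\ne T$ occurring below has $S_\Gamma(X)>S(X)$. By continuity this gap persists for $Z$ near $X$, so $\cI_\Gamma(RZ)$ is negligible. Applied to the diagrams with exactly $k$ leaves, the gap also shows that $S(Z)=|Z_T|$ near $X$.

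Since $\cL$ is affine in each $t_j$, the two derivatives in $t_j$ in $\partial_{t_j}\partial_{t_1}\cdots\partial_{t_k}\cA$ must fall on different vertices. The resulting diagrams have a repeated label, so this expression is negligible, uniformly in $t$. We may therefore evaluate the integrand of \eqref{eq:cube} at $t=0$. There $v=0$, $G=G_0$, and the factors \eqref{eq:vertex2} vanish. The remaining terms are, up to sign, the integrals $\cI_\Gamma$ for the diagrams with $k$ leaves, and $T$ occurs with the sign $-1$. Thus $\cU_k(RZ)+\cI_T(RZ)$ is negligible.

By Lemma \ref{lem:diagram} we may insert the cutoff $\chi(y/R)$ in $\cI_T(RZ)$, and by Lemma \ref{lem:profile} we may then replace each $\beta$ by $\kappa K_0$. As $T$ has $k-3$ interior edges, Proposition \ref{prop:bessel} gives, up to negligible errors,
\[
\cU_k(RZ)=-\kappa^k(2\pi)^{3-k}I_T=-2\pi\kappa^2\Big(\frac{\pi\kappa}{\sqrt3}\Big)^{k-2}K_0(R|Z_T|).
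\]
This is the first formula. By Theorem \ref{thm:tree}, the fourth derivatives of its remainder are $O(S^ae^{-S})$. Interpolating on unit balls, the second derivatives of the remainder are $O(e^{-(1+\eta)S})$, with a smaller $\eta$ and in a smaller cone. Since $\ddb K_0(|Z_T|)=\frac14K_0(|Z_T|)|dZ_T|^2$, the second formula follows. \qed

\subsection{Three vortices}

\begin{cor}
The bound $d^{-1/2}e^{-\sqrt3\,d}$ in Theorem \ref{thm:MS} is optimal for every $N\ge3$.
\end{cor}
\begin{proof}
Let $N=3$, $\omega=e^{2\pi i/3}$ and $Z_j=\omega^jd/\sqrt3$. By \eqref{eq:refined} for two vortices, the pair terms in \eqref{eq:expansion} add up to $g_{\MS}-g_0+O(d^2e^{-2d})$. Theorem \ref{thm:sharp}(ii) then gives, for some $\eta>0$,
\[
g-g_{\MS}=-\frac{\pi^2\kappa^3}{2\sqrt3}\,K_0(\sqrt3\,d)\,\Big|\sum_{j=1}^3\omega^{-j}dZ_j\Big|^2+O(e^{-(\sqrt3+\eta)d}).
\]
For $N>3$, move the remaining vortices far from this triangle and from each other. Their contribution to both metrics, apart from $g_0$, tends to zero by Theorem \ref{thm:tree} and \eqref{eq:gMS}.
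\end{proof}

\end{document}
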